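# Dissipation Reduction by Polymer Additives in Homogeneous Turbulence at All Reynolds Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduction of viscous dissipation by polymers in homogeneous, isotropic turbulence is known from experiments and simulations at moderate Reynolds numbers. We derive it, without closure and at every Reynolds number, from the Navier–Stokes and FENE-P equations. In any weak solution with polymer concentration $c\le1/2$, the polymers account for a fraction ${\rm DR}\ge {\rm const}\times c/W^2$ of the dissipation. Here $W$ is a Weissenberg number built from the velocity gradients that carry most of the enstrophy. The constant is absolute, and the dependence on $c$ and $W$ is optimal. For weak elasticity we obtain DR to first order in the Weissenberg number, with a remainder that is uniform in the Reynolds number. The first-order term shows that vortex stretching makes DR fall as the Weissenberg number grows.

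---

Polymers weaken turbulence even far from walls. Perlekar, Mitra, and Pandit [1] showed this by direct numerical simulation (DNS) of decaying, homogeneous, isotropic turbulence at Reynolds numbers up to 127. They found that the viscous dissipation is reduced by an amount that grows with the concentration $c$ and, unexpectedly, drops with the Weissenberg number $We$. Later numerical [2–5] and experimental [6] studies have followed the effect to larger Reynolds and Weissenberg numbers, and scaling theories [7] estimate the lengths at which it acts. Much less has been deduced from the equations of motion. The Newtonian limit has been justified at fixed Reynolds number [8]. Upper bounds on the total dissipation have recently been found for Oldroyd-B Couette flow, provided the elasticity vanishes as the Reynolds number grows [9]. We know of no proof that the polymers keep a finite share of the dissipation in fully developed turbulence.

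We give such a proof here. The difficulty is that the solvent might dissipate through motions too small and too fast for the polymers to follow. We show that such motions cannot carry most of the enstrophy unless the polymers drive them, in which case the polymers dissipate too. This yields a lower bound on the dissipation reduction for all solutions (Theorem 1). We then find its value for weakly elastic polymers (Theorem 2), which accounts for the signs of both trends in Ref. [1]. Neither result assumes isotropy, a scaling law, or a weak back-reaction of the polymers.

The Navier–Stokes and FENE-P equations, in a periodic cube and at unit density, are

$$D_t u=\nu\Delta u+\mu\nabla\!\cdot\! R-\nabla p+g,\qquad \nabla\!\cdot\! u=0, \tag{1}$$

$$D_tC=AC+CA^T-R,\qquad R=(fC-I)/\tau. \tag{2}$$

Here $D_t=\partial_t+u\cdot\nabla$, $A_{ij}=\partial_ju_i$, $C$ is the conformation tensor, $\tau$ the relaxation time, and $f=(L^2-3)/(L^2-{\rm tr}\,C)$. We take $L^2\ge6$; the case $L=\infty$, $f=1$ is the Oldroyd-B model. We put $\beta=\mu/\nu$, so that $c=\beta/(1+\beta)$. The solenoidal force $g$ vanishes in decaying turbulence. We write $S$ and $\Omega$ for the symmetric and antisymmetric parts of $A$, $\omega$ for the vorticity, and $|X|^2=X\!:\!X$.

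The free energy $e=\frac12[(L^2-3)\ln f-\ln\det C]$ is strictly convex, vanishes at $C=I$, and has $\partial e/\partial C=\tau RC^{-1}/2$. Hence [10]

$$D_te=\tau\,(R\!:\!S-q/2),\qquad q\equiv{\rm tr}(RC^{-1}R). \tag{3}$$

The energy $|u|^2/2+\mu e/\tau$ is therefore dissipated at the rate $\nu|A|^2$ by the solvent and $\mu q/2$ by the polymers. Unless indicated otherwise, integrals and $L^p$ norms $\|\cdot\|_p$ extend over the cube and a time window $(t_1,t_2)$. We define

$$Z=\int|A|^2>0,\qquad y=\frac1{2Z}\int q,\qquad {\rm DR}=\frac{\beta y}{1+\beta y}. \tag{4}$$

Thus DR is the polymers' share of the dissipation. In a steady state with given energy input, it is exactly the relative reduction of the viscous dissipation [2,3]. The same holds for a complete decay from $C=I$ and zero mean velocity. There the solvent dissipates the fraction $1-{\rm DR}$ of the initial energy, whereas a regular Newtonian flow dissipates all of it. We return to the peak dissipation at the end.

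By a weak solution, for finite $L$, we mean a distributional solution of Eqs. (1) and (2) with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $C>0$, ${\rm tr}\,C<L^2$, and $\int q<\infty$. Global weak solutions of the FENE-P model were constructed by Masmoudi [11]. For $L=\infty$ we consider smooth solutions.

Our method uses a bounded relative of the log-conformation variable [12], namely $B=(C-I)(C+I)^{-1}$. Since $(C+I)^{-1}=(I-B)/2$, Eq. (2) gives

$$D_tB=S+H-\rho, \tag{5}$$

where $H=\Omega B-B\Omega-BSB$ and $\rho=2(C+I)^{-1}R(C+I)^{-1}$. This change of variable is valid for weak solutions, because $C$ is bounded and $u\in L^2_tH^1_x$ [13]. We need the pointwise bounds

$$\begin{gathered}|B|\le\min(\sqrt3,\ \tau\sqrt q/2),\qquad |H|\le3|B||A|,\qquad |\rho|\le\sqrt q,\\ e\le\tau^2q/2,\qquad |R|\le\min(L\sqrt q,\ \sqrt{2q}+2\tau q).\end{gathered} \tag{6}$$

To check them, note that

$$\tau^2q-{\rm tr}[(C-I)^2C^{-1}]=(f-1)\,[(f+1)\,{\rm tr}\,C-6]\ge0,$$

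because both factors have the sign of ${\rm tr}\,C-3$. The bounds on $B$ and $\rho$ follow from $(C+I)^2\ge4C$, and that on $H$ from $-I<B<I$. Convexity gives $e\le(\partial e/\partial C)\!:\!(C-I)\le\tau^2q/2$. Finally, $|R|^2$ is at most $q$ times the largest eigenvalue of $C=(I+\tau R)/f$. That eigenvalue is below both $L^2$ and $2(1+\tau|R|)$, since $f\ge1/2$. The last bound in Eq. (6) allows the splitting

$$R=R_1+R_2,\qquad |R_1|\le\sqrt{2q},\qquad |R_2|\le2\tau q. \tag{7}$$

Let $\Pi$ be the orthogonal projection onto strain fields of solenoidal velocities. The symmetrized gradient of Eq. (1) is

$$D_tS=\Delta\big(\nu S+\tfrac{\mu}{2}\Pi R\big)-N+{\rm sym}\nabla g, \tag{8}$$

with $N={\rm sym}\,A^2-\nabla\nabla\Delta^{-1}{\rm tr}\,A^2$. A filter $\mathcal G$ with kernel $G$ satisfies

$$[u\cdot\nabla,\mathcal G]X(x)=\int\nabla G(h)\cdot[u(x)-u(x-h)]\,X(x-h)\,dh .$$

Consequently

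$$\|[u\cdot\nabla,\mathcal G]X\|_p\le K\|A\|_{2p}\|X\|_{2p},\qquad p=1,2, \tag{9}$$

where $K=\int|h||\nabla G|\,dh$ does not depend on the filter width.

We can now state the lower bound. Given $W\ge1$, put $\lambda=W/\tau$. Let $\mathcal E$ be the set of space-time points at which either $|A|>\lambda$ or $t$ is within $1/\lambda$ of an end of the window.

**Theorem 1.** *There are absolute constants $\kappa_0,\kappa\in(0,1)$ with the following property. For any weak solution, any window, and any $W\ge1$ such that*

$$\int_{\mathcal E}|A|^2\le\kappa_0Z,\qquad \|\nabla g\|_2\le\lambda\sqrt Z, \tag{10}$$

*we have $y\ge\kappa/(\beta+W)^2$. In particular,*

$${\rm DR}\ge\frac{\kappa}{5}\,\frac{c}{W^2}\qquad\text{for } c\le\tfrac12 . \tag{11}$$

In decaying turbulence Eq. (10) holds for all sufficiently large $W$, so it defines a Weissenberg number and excludes no solution. The Reynolds number and $L$ do not appear in the bound.

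To express it through familiar quantities, let an overbar denote the space-time mean, and put

$$We=\tau\big(\overline{|A|^2}\big)^{1/2},\qquad \mathcal F=\overline{|A|^4}\big/\big(\overline{|A|^2}\big)^2 .$$

Suppose that $g=0$ and that the first and last relaxation times of the window together carry at most $\kappa_0Z/2$. By Chebyshev's inequality, $W^2=1+2We^2\mathcal F/\kappa_0$ is admissible. Hence, for $c\le1/2$,

$${\rm DR}\ge\frac{\kappa\kappa_0}{10}\,\frac{c}{1+We^2\mathcal F}. \tag{12}$$

A complete decay is covered by letting $t_2\to\infty$.

Only the constant in Eq. (11) can be improved. Take $L=\infty$ and $u=U\sin(\sigma t)\sin(x_2)\,\hat{\mathbf x}_1$, with $\sigma\ge\max(U,\nu+\mu,1/\tau)$ and with $g$ defined by Eq. (1). Then $\tau\partial_tR_{12}+R_{12}=\partial_2u_1$. For the time-periodic solution, over a large whole number of periods, $W=2\tau\sigma$ is admissible. Equation (3) gives $y=1/(1+W^2/4)$.

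We prove Theorem 1 by bounding first the small-scale part of the strain and then the remainder. In this proof $K$ denotes absolute constants. Let $a\in(0,1]$ be a number to be fixed later, and set $\theta=a/\lambda$ and $\ell^2=\nu\theta$. With $\delta_h\omega=\omega(x+h,t)-\omega(x,t)$, we claim that

$$\|\delta_h\omega\|_2^2\le K\Big[\frac{|h|^2}{\ell^2}+a+\kappa_0+(\beta^2+\beta W)\,y\Big]Z . \tag{13}$$

This is trivial for $|h|>\ell$, so let $|h|\le\ell$. Put $\psi(X)=\min(|X|,3\lambda)^2$. Since $|\omega|\le\sqrt2|A|$, the inequality $|\delta_h\omega|>3\lambda$ requires $|A|>\lambda$ at $x$ or at $x+h$. Thus

$$\|\delta_h\omega\|_2^2\le\int\psi(\delta_h\omega)+K\kappa_0Z .$$

We shall use $\psi(X+Y)\le2\psi(X)+2\psi(Y)$ and $\psi(X)\le\min(|X|^2,3\lambda|X|)$. The layer-cake formula also gives $\int\psi(X)\le6\lambda\|X\|_{1,\infty}$, where $\|\cdot\|_{1,\infty}$ is the weak $L^1$ norm.

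To remove sweeping by large eddies we follow the locally averaged flow, as in Vasseur's work on Navier–Stokes regularity [14]. Let $V$ be the average of $u$ over balls of radius $4\ell$, and let $x(t)$ be the trajectory of $V$ with $x(t_0)=x_0$. Use the coordinate $\xi=x-x(t)$ in the cylinder

$$Q=\{|\xi|<4\ell,\ t_0-2\theta<t<t_0\},$$

and put $v=u-V(x(t),t)$. The curl of Eq. (1) becomes

$$(\partial_t-\nu\Delta)\,\omega=\nu\,{\rm curl\,div}\,(F_1+F_2)+{\rm curl}\,g,$$

with $F_1=\beta R_1$ and $F_2=\beta R_2-v\otimes v/\nu$. Poincaré's inequality and Eq. (7) give

$$\int_Q\big(|F_1|^2+\lambda|F_2|\big)\le K\int_Q\big[(\beta^2+\beta W)\,q+a|A|^2\big]. \tag{14}$$

Let $\Gamma$ be the heat kernel of diffusivity $\nu$. The parabolic singular integral $\mathcal T=\nu\,{\rm curl\,div}\,\Gamma*$ is bounded on $L^2$ and from $L^1$ to weak $L^1$ [15]. By scaling, its norms do not depend on $\nu$. Write

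$$\omega=\mathcal T(1_QF_1)+\mathcal T(1_QF_2)+\Gamma*(1_Q\,{\rm curl}\,g)+\omega_0 .$$

The third term has $L^2(Q)$ norm at most $K\theta\|\nabla g\|_{L^2(Q)}$. The remainder $\omega_0$ solves the heat equation in $Q$. For $|\xi|<2\ell$ and $t>t_0-\theta$, its gradient is therefore the integral of $\omega_0$ against a smooth kernel supported in $Q$. Moving $\mathcal T$ and $\Gamma$ onto this kernel gives

$$|\nabla\omega_0|\le\frac{K}{\ell\,|Q|}\int_Q\big(|A|+|F_1|+|F_2|+\theta|\nabla g|\big).$$

We use $\psi(X)\le|X|^2$ for every contribution except those of $F_2$, for which we use the two bounds linear in $\lambda$. On $Q'=\{|\xi|<\ell,\ t_0-\theta<t<t_0\}$ this yields

$$\int_{Q'}\psi(\delta_h\omega)\le K\int_Q\Big[\frac{|h|^2}{\ell^2}|A|^2+|F_1|^2+\lambda|F_2|+\theta^2|\nabla g|^2\Big].$$

Insert Eq. (14) and integrate over $x_0$. The flow of $V$ preserves volume, so each integral becomes an integral over the cube, multiplied by the volume of the corresponding ball. Now sum over $t_0=t_1+j\theta\le t_2$, with $j\ge2$. Each time is counted at most twice on the right, and the times missed on the left belong to $\mathcal E$. Since $\theta^2\|\nabla g\|_2^2\le a^2Z$, Eq. (13) follows.

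Next introduce the Gaussian filter $\mathcal G=\exp(r^2\Delta)$, with $r^2=a\ell^2$, and put $w=\mathcal GS$. Incompressibility gives $\|S\|_2^2=Z/2$ and $\|\delta_hS\|_2^2=\|\delta_h\omega\|_2^2/2$. Averaging Eq. (13) against the kernel $G$, we find

$$\frac Z2-\int S\!:\!w=\frac14\int G(h)\,\|\delta_h\omega\|_2^2\,dh\le K\big[a+\kappa_0+(\beta^2+\beta W)y\big]Z. \tag{15}$$

It remains to bound $\int S\!:\!w$. Choose $\varphi(t)\in[0,1]$ that vanishes at $t_1$ and $t_2$, equals 1 beyond a distance $1/\lambda$ from them, and has $|\varphi'|\le\lambda$. Then $\int(1-\varphi)S\!:\!w\le\kappa_0Z$. The field $w$ is smooth in space and absolutely continuous in time, so we may test Eq. (5) with $\varphi w$:

$$\int\varphi\,S\!:\!w=\int\big(\varphi\,\rho\!:\!w-\varphi'B\!:\!w-\varphi\,H\!:\!w-\varphi\,B\!:\!D_tw\big). \tag{16}$$

By Eq. (8),

$$D_tw=\Delta\mathcal G\big(\nu S+\tfrac\mu2\Pi R\big)+\mathcal G\,{\rm sym}\nabla g-\mathcal GN+[u\cdot\nabla,\mathcal G]S .$$

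Equation (6) gives $\|B\|_2\le\tau\sqrt{yZ}$ and $\|\rho\|_2\le\sqrt{2yZ}$, and we have $\nu/r^2=\lambda/a^2$. The terms of Eq. (16) that contain $\rho$, $\varphi'$, $\nu\Delta\mathcal GS$, or $g$ therefore total at most $Ka^{-2}W\sqrt y\,Z$.

The operator $r^2\Delta\mathcal G\Pi$ has an integrable kernel, which in units of $r$ is smooth and decays as $|h|^{-5}$. By Eq. (7), the polymer term is at most

$$K\frac{\mu}{r^2}\big(\|B\|_2\|R_1\|_2+\|B\|_\infty\|R_2\|_1\big)\le Ka^{-2}\beta WyZ .$$

The remaining terms are bounded by $K\int|B||\Lambda(u,u)|$, where $\Lambda(u,u)$ collects the quadratic expressions $A\otimes\mathcal GS$, $[u\cdot\nabla,\mathcal G]S$, and $\mathcal GN$. Its bilinear form obeys

$$\|\Lambda(u,u')\|_p\le K\|\nabla u\|_{2p}\|\nabla u'\|_{2p},\qquad p=1,2 .$$

This follows from Hölder's inequality and Eq. (9), except for the pressure Hessian at $p=1$. For that term we use the div–curl estimate $\|\nabla\nabla\Delta^{-1}(\partial_ju_i\,\partial_iu_j')\|_1\le K\|\nabla u\|_2\|\nabla u'\|_2$, valid for solenoidal fields [16].

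Split $u=u^<+u^>$, where $\nabla u^<$ is the orthogonal projection of $A\,1_{|A|\le\lambda}$ onto gradients of solenoidal fields. This projection is a combination of Riesz transforms and so is bounded on $L^4$. Therefore

$$\|\nabla u^<\|_2^2\le Z,\qquad\|\nabla u^<\|_4^2\le K\lambda\sqrt Z,\qquad\|\nabla u^>\|_2^2\le\kappa_0Z .$$

Pair $\Lambda(u^<,u^<)$ with $\|B\|_2$, and the rest of $\Lambda(u,u)$ with $\|B\|_\infty$. This gives

$$\int|B||\Lambda(u,u)|\le K\big(W\sqrt y+\sqrt{\kappa_0}\big)Z .$$

Adding these estimates to Eq. (15), we obtain

$$\tfrac12\le K\big(a+\sqrt{\kappa_0}\big)+Ka^{-2}\big[(\beta+W)\sqrt y+(\beta+W)^2y\big].$$

Fix $a$ and $\kappa_0$ so that the first term on the right is at most $1/4$. Then $(\beta+W)\sqrt y$ exceeds an absolute constant. Equation (11) follows because $c\le\beta\le1\le W$ when $c\le1/2$. This proves Theorem 1.

For weakly elastic polymers we can determine DR itself. Define the mean vortex-stretching rate $P=Z^{-1}\int\omega\cdot S\omega$ and the number $\eta$ by

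$$\eta^2Z=\tau^2\|A\|_4^4+\tau^2\|\nabla g\|_2^2+\tau\sum_{t=t_1,t_2}\int\big(|A|^2+q\big)\,dx. \tag{17}$$

The first term contributes $We^2\mathcal F$ to $\eta^2$. The last is typically of the order of $\tau$ divided by the length of the window.

**Theorem 2.** *Let $L$ be finite and $c\le1/2$. Every smooth solution with $\eta\le1$ satisfies*

$${\rm DR}=c\,\big[1-3(1-c)\,\tau P\big]+O(c\,\eta^2), \tag{18}$$

*where the implied constant depends only on $L$. If $g=0$, then with the same accuracy*

$${\rm DR}=c\,(1-3M)+O(c\,\eta^2),\qquad M=\frac{\sum_k k^2E_k\,\dfrac{\nu\tau k^2}{1+\nu\tau k^2}}{\sum_k k^2E_k}>0, \tag{19}$$

*where $E_k$ is the time-averaged kinetic energy of the Fourier mode $k$.*

In isotropic turbulence, $P$ is fixed by the skewness ${\rm Sk}$ of $\partial_1u_1$. The kinematic relations $\overline{\omega^2}=15\,\overline{(\partial_1u_1)^2}$ and $\overline{\omega\cdot S\omega}=-\frac{35}2\,\overline{(\partial_1u_1)^3}$ [17] turn Eq. (18) into

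$${\rm DR}=c\Big[1+\frac{7}{2\sqrt{15}}\,(1-c)\,{\rm Sk}\;We\Big]+O(c\,\eta^2). \tag{20}$$

A formal second-order-fluid expansion [18] gives the same first-order term. The new content is the remainder, which involves neither the Reynolds number nor higher derivatives of $u$.

To prove Theorem 2, let $K$ now depend on $L$. Let $\mathcal O$ stand for any field with $\|\mathcal O\|_2\le K\eta\sqrt Z$. By Eq. (17), $\tau|A|^2$, $\tau N$, and $\tau\nabla g$ are $\mathcal O$.

We first control the polymer nonlinearity. The function $\chi=e/(1+e)$ lies between $|B|^2/K$ and $K|B|^2$. Indeed, both $\chi$ and $|B|^2$ are nondegenerate quadratics near $C=I$, and elsewhere both are bounded and bounded away from zero. Multiply Eq. (3) by $\chi$, whose primitive $e-\ln(1+e)$ lies between $0$ and $e$. With $J=\int|B|^2q$, Eq. (6) gives $\|B\|_4^4\le\tau^2J/4$ and

$$J\le K\int|B|^2\sqrt q\,|A|+K\eta^2Z\le KJ^{3/4}\big(\tau^2\|A\|_4^4\big)^{1/4}+K\eta^2Z .$$

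Thus $J\le K\eta^2Z$. It follows that $|B|\sqrt q$, $|B|^2/\tau$, and $|B||A|$ are all $\mathcal O$.

Put $b=B/\tau$. Taylor expansion near $C=I$, and Eq. (6) away from it, give

$$R=2b+\frac{2\,{\rm tr}\,b}{L^2-3}\,I+\mathcal O,\qquad \rho=\frac R2+\mathcal O,\qquad C^{-1/2}R=R+\mathcal O .$$

We twice use an elementary energy estimate: if $\tau D_tX+\alpha X=Y$ with $\alpha\ge1$, then

$$\|X\|_2^2\le\|Y\|_2^2+\tau\int|X(t_1)|^2dx . \tag{21}$$

The trace of Eq. (5) has this form, with $X={\rm tr}\,b$, $\alpha=L^2/(L^2-3)$, and $Y=\mathcal O$. So ${\rm tr}\,b=\mathcal O$, and

$$R=2b+\mathcal O,\qquad \tau D_tb=S-b+\mathcal O. \tag{22}$$

We next show that $S-b=\mathcal O$. Now take $\ell^2=\nu\tau$ and the filter $\mathcal G=(1-\ell^2\Delta)^{-1}$. Its kernel, $\exp(-|h|/\ell)/(4\pi\ell^2|h|)$, is positive, has unit mass, and satisfies Eq. (9). Put

$$w=\mathcal GS,\qquad S'=S-w=-\ell^2\Delta w,\qquad b'=b-\mathcal Gb .$$

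Equations (8), (9), and (22) give

$$\tau D_tw=-S'-\beta\Pi b'+\mathcal O,\qquad \tau D_tb'=S'-b'+\mathcal O. \tag{23}$$

Multiply the first equation by $S'$ and the second by $\beta b'$, add, and integrate. The cross terms cancel because $\Pi S'=S'$. The time derivatives leave boundary terms bounded by $K\eta^2Z$. The only surviving transport term is

$$\tau\Big|\int S'\!:\!(u\cdot\nabla w)\Big|=\tau\ell^2\Big|\int S_{ij}\,\partial_iw\!:\!\partial_jw\Big|\le K\tau\|A\|_4^2\,\|S'\|_2 . \tag{24}$$

Here we used $\|\nabla w\|_{8/3}^2\le\frac53\|w\|_4\|\Delta w\|_2$, which follows from one integration by parts in $\int|\nabla w|^{8/3}$. Altogether,

$$\|S'\|_2^2+\beta\|b'\|_2^2\le K\eta\sqrt Z\,\big(\|S'\|_2+\beta\|b'\|_2\big)+K\eta^2Z .$$

Since $\beta\le1$, both $S'$ and $\beta b'$ are $\mathcal O$. By Eq. (23), so is $\tau D_tw$. Equation (22) then gives $\tau D_t(w-b)+(w-b)=\mathcal O$, and Eq. (21) yields $S-b=(w-b)+S'=\mathcal O$.

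Integrating Eq. (3) gives $\int R\!:\!S=\frac12\int q+O(\eta^2Z)$. Completing a square, we obtain

$$\begin{aligned}yZ&=\int\big(2R\!:\!S-q/2\big)+O(\eta^2Z)\\&=2\int{\rm tr}(SCS)-\tfrac12\big\|C^{-1/2}R-2C^{1/2}S\big\|_2^2+O(\eta^2Z).\end{aligned}$$

The field inside the norm equals $2(b-S)+\mathcal O=\mathcal O$. Moreover, $C=I+2\tau b+B^2(C+I)$ exactly, and $b=S+\mathcal O$. Hence

$$yZ=Z+4\tau\int{\rm tr}\,S^3+O(\eta^2Z).$$

Betchov's identity $\int{\rm tr}\,S^3=-\frac34\int\omega\cdot S\omega$ [17] now gives $y=1-3\tau P+O(\eta^2)$. Since $|\tau P|\le K\eta$, Eq. (4) yields Eq. (18).

For $g=0$, multiply Eq. (8) by $\tau w$ and integrate. The boundary terms are $O(\eta^2Z)$, and so is the transport term, by Eq. (24). Using $R=2S+\mathcal O$, $S'=\mathcal O$, and $\int S\!:\!N=-\frac12\int\omega\cdot S\omega$, we find

$$\tfrac12\tau PZ=(1+\beta)\int S\!:\!S'+O(\eta^2Z).$$

By Parseval's theorem, $\int S\!:\!S'=MZ/2$. As $(1-c)(1+\beta)=1$, Eq. (19) follows, and Theorem 2 is proved.

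These results give a derivation of trends that Ref. [1] observed numerically. To leading order DR equals $c$, so it grows with the concentration. The first elastic correction lowers it, by Eq. (19). The reason, visible in Eq. (20), is that turbulent strain is predominantly biaxial, and weakly stretched polymers dissipate less in biaxial than in uniaxial strain. The rise of DR with $We$ found at $We=3.5$ and $7.1$ [2] lies outside the range of Theorem 2. Theorem 1 does cover it, and shows that DR cannot tend to zero with increasing Reynolds number while $c$ and $W$ stay fixed.

Three limitations remain. First, we have not evaluated the constants, so Eq. (11) is a scaling bound and does not predict the numbers in a given DNS. Second, $W$ and $\eta$ are properties of the polymer-laden flow, and intermittency can make them grow at fixed $We$. Third, Ref. [1] compares the peak dissipation rates of two different flows. On a window around the peak, the ratio of their viscous dissipations is $\zeta\,(1-{\rm DR})$, where $\zeta$ is the ratio of the total dissipation with polymers to that without. Our theorems control DR on such a window, but we do not prove that $\zeta\simeq1$ there; that would be a form of the zeroth law of turbulence. No such assumption is needed for a complete decay or for a steady state with given input. Equations (19) and (20) contain no adjustable parameter and can be tested directly in simulations at small $We$.

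---

[1] P. Perlekar, D. Mitra, and R. Pandit, Phys. Rev. Lett. **97**, 264501 (2006). Their measure of the reduction comes from the shell-model study of C. Kalelkar, R. Govindarajan, and R. Pandit, Phys. Rev. E **72**, 017301 (2005).

[2] P. Perlekar, D. Mitra, and R. Pandit, Phys. Rev. E **82**, 066313 (2010).

[3] P. C. Valente, C. B. da Silva, and F. T. Pinho, J. Fluid Mech. **760**, 39 (2014); Phys. Fluids **28**, 075108 (2016).

[4] M. E. Rosti, P. Perlekar, and D. Mitra, Sci. Adv. **9**, eadd3831 (2023); R. K. Singh and M. E. Rosti, J. Fluid Mech. **1018**, A24 (2025).

[5] H. Masuda, Y. Koide, Y. Motoori, and S. Goto, arXiv:2609.12881.

[6] Y.-B. Zhang, E. Bodenschatz, H. Xu, and H.-D. Xi, Sci. Adv. **7**, eabd3525 (2021).

[7] J. L. Lumley, J. Polym. Sci. Macromol. Rev. **7**, 263 (1973); M. Tabor and P. G. de Gennes, Europhys. Lett. **2**, 519 (1986); H.-D. Xi, E. Bodenschatz, and H. Xu, Phys. Rev. Lett. **111**, 024501 (2013).

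[8] L. Molinet and R. Talhouk, SIAM J. Math. Anal. **39**, 1577 (2008); D. Bresch and C. Prange, SIAM J. Math. Anal. **46**, 1116 (2014). For Newtonian behavior at late times see M. Hieber, T. H. Nguyen, C. J. Niche, and C. F. Perusato, arXiv:2603.04700.

[9] H. G. Chen, S. I. Chernyshenko, and A. Wynn, J. Fluid Mech. **1038**, A29 (2026); D. Goluskin, arXiv:2612.47524.

[10] D. Hu and T. Lelièvre, Commun. Math. Sci. **5**, 909 (2007).

[11] N. Masmoudi, J. Math. Pures Appl. **96**, 502 (2011).

[12] R. Fattal and R. Kupferman, J. Non-Newtonian Fluid Mech. **123**, 281 (2004).

[13] R. J. DiPerna and P.-L. Lions, Invent. Math. **98**, 511 (1989).

[14] A. Vasseur, Ann. Inst. H. Poincaré C **27**, 1189 (2010); A. Vasseur and J. Yang, Arch. Ration. Mech. Anal. **241**, 683 (2021).

[15] B. F. Jones, Amer. J. Math. **86**, 441 (1964); E. B. Fabes and N. M. Rivière, Studia Math. **27**, 19 (1966).

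[16] R. Coifman, P.-L. Lions, Y. Meyer, and S. Semmes, J. Math. Pures Appl. **72**, 247 (1993).

[17] R. Betchov, J. Fluid Mech. **1**, 497 (1956).

[18] R. B. Bird, R. C. Armstrong, and O. Hassager, *Dynamics of Polymeric Liquids*, Vol. 1, 2nd ed. (Wiley, New York, 1987).
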